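\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{\large\bfseries The Sharp Error Rate of Noise-Blind Low-Rank Recovery\\ from Rank-One Measurements}
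\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error of equality-constrained nuclear norm minimization for $n\times n$ Hermitian matrices of rank $r$, observed through $m$ Gaussian rank-one measurements with random noise of level $\sigma$. Previous guarantees do not fall below $\sigma$. We show that throughout the range $Cnr\le m\le cn^2$ the Frobenius error is of order
\[
\sigma\sqrt{nr/m}+\sigma\,(m/n^2)^{1/5},
\]
with matching upper and lower bounds and no logarithmic factors. Thus the method fits the noise exactly and is nevertheless consistent for $nr\ll m\ll n^2$. It attains the minimax rate precisely when $m\lesssim n^{9/7}r^{5/7}$. We also find the sharp price of underestimating the noise level in the inequality-constrained program.

The proofs combine a quotient property with optimal leading constant, obtained by exploring the measurement vectors adaptively, with a resampling argument that takes the place of Gaussian comparison theorems.
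\end{abstract}

\section{Introduction}

\subsection{Motivation and Literature Overview}

Convex programming recovers a sparse vector or a low-rank matrix $X$ from few random linear measurements
\[
b=\cA X+w .
\]
One minimizes the $\ell_1$-norm or the nuclear norm among all candidates that fit the data up to a tolerance \cite{RFP10,CP11}. The classical theory requires a tolerance that is at least the size of the noise $w$. This size is often unknown. The simplest reaction is to ignore the noise and to fit the data exactly, which is called \emph{noise-blind} recovery.

The standard tool for its analysis is the \emph{quotient property}, which says that every noise vector has a preimage of small norm \cite{Woj10,BA18,KKM20}. It applies to arbitrary noise. For that reason it can at best give an error of the order of the noise level $\sigma=\norm w_2/\sqrt m$, when the measurements have unit variance. For random noise, a tuned estimator does much better, because it averages the noise out. This leads to three questions.
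\begin{enumerate}
\item[Q1] Does noise-blind recovery average out random noise, although it fits that noise exactly?
\item[Q2] What is its error rate, and when does this rate match the best possible one?
\item[Q3] How much is lost if the tolerance is positive but too small?
\end{enumerate}

In statistics, a positive answer to Q1 is known as benign overfitting \cite{BLLT20}. For sparse vectors in dimension $N$ and Gaussian measurements, the effect is very weak: the squared error of basis pursuit is of order $\sigma^2/\log(N/m)$ \cite{WDY22}. For the nuclear norm and measurement matrices with independent Gaussian entries, an error of order $\sigma$ is proved in \cite{CLG22}, and consistency is proved in \cite{ZDKS23} for rectangular matrices whose aspect ratio tends to zero. The consistency proofs for such norms \cite{KZSS21,WDY22,ZDKS23} rest on Gordon's comparison theorem, which is not available for structured measurements.

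\subsection{Rank-One Measurements of Low-Rank Matrices}

Let $\K\in\{\R,\mathbb C\}$, and let $\cH_n$ be the space of Hermitian $n\times n$ matrices over $\K$. We study the operator
\begin{equation}\label{eq:model}
\cA:\cH_n\to\R^m,\qquad (\cA X)_j=a_j^*Xa_j ,
\end{equation}
where $a_1,\dots,a_m$ are independent standard Gaussian vectors in $\K^n$. It is the basic model for phase retrieval \cite{CSV13} and for covariance sketching \cite{CCG15,CZ15}. The reconstruction maps are
\[
\Delta_{2,\eta}(b)\in\argmin\{\norm Z_1:\ Z\in\cH_n,\ \norm{\cA Z-b}_2\le\eta\},\qquad \Delta:=\Delta_{2,0},
\]
where $\norm\cdot_1$ is the nuclear norm. Our statements hold for every choice of minimizer.

Without noise, $\Delta$ recovers all matrices of rank $r$ once $m\gtrsim nr$, and $\Delta_{2,\eta}$ is robust when $\eta\ge\norm w_2$ \cite{KRT17,KKRT16}. For Gaussian noise the benchmark is the rate $\sigma\sqrt{nr/m}$. No estimator beats it, and a tuned convex program attains it up to logarithmic factors \cite{CZ15}.

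Krahmer, K\"ummerle and Melnyk \cite{KKM20} initiated the noise-blind theory for this model. They proved a quotient property for $m\lesssim (n/\log m)^{8/7}$, and deduced a Frobenius error bound for $\Delta$ whose noise term is $\sigma\sqrt{m/n}$. Their experiments with random noise show more than this bound explains. For moderate $m$, the map $\Delta$ is as accurate as the program that knows $\norm w_2$. For large $m$ it falls behind. Underestimating $\norm w_2$ does little harm.

A related positive semidefinite estimator arises in the theory of quadratic neural networks. Its risk was computed in \cite{ETZK25} for $m$ proportional to $n^2$. Defilippis et al.\ \cite{Def25} extrapolated the resulting equations beyond the regime where they are proved, and predicted that overfitting contributes a term of order $(m/n^2)^{2/5}$ to the squared error. The exponent is therefore due to them. We know of no earlier proof of this law when $m$ is polynomially smaller than $n^2$.

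\subsection{Our Contribution and Outlook}

We answer Q1--Q3 for the model \eqref{eq:model}. Let the tolerance be $\eta=(1-\gamma)\norm w_2$ with $0\le\gamma\le1$, so that $\gamma=1$ is the noise-blind case. We prove the error bound
\[
\sigma\sqrt{\frac{nr}{m}}+\sigma\,\gamma^{7/10}\Big(\frac m{n^2}\Big)^{1/5}
\]
up to a constant, for all $Cnr\le m\le cn^2$. For Gaussian noise, the first term cannot be avoided by any method. Whenever the second term dominates, it is the true order of the error for \emph{every} matrix of rank at most $r$.

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Three auxiliary lemmas on Gaussian matrices are proved in the appendix.

\subsection{Preliminaries and Notation}

We write $\norm\cdot_p$ for the $\ell_p$-norm of a vector and for the Schatten $p$-norm of a matrix. So $\norm\cdot_2$ is the Frobenius norm and $\norm\cdot_\infty$ is the operator norm. Inner products are Euclidean or Frobenius. For $X\in\cH_n$, let $X_r\in\cH_n$ be a best approximation of rank at most $r$, and put $X_r^c=X-X_r$. The standard basis vectors are $e_j$, and $\one=(1,\dots,1)$. For an orthogonal projection $P$ we put $P^\perp=I-P$. Standard Gaussian vectors satisfy $\E aa^*=I$.

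Throughout, $A=[a_1,\dots,a_m]$ and
\[
\delta=n/m .
\]
The adjoint of $\cA$ is $\cA^*y=\sum_jy_ja_ja_j^*=A\diag(y)A^*$. For a real vector $\phi$ of any length we put $\mu_i(\phi)=\frac1n\sum_j\phi_j^i$.

\subsection{Technical foundations}

We use three known facts. The first follows from Bernstein's inequality and a net of the sphere \cite[Sections 2.8 and 4.4]{Ver18}.

\begin{proposition}\label{p:net}
Let $\xi_j\in\K^k$ be independent, and either standard Gaussian or uniform on the sphere of radius $\sqrt k$. For real weights $x_j$ and $u\ge k$, with probability at least $1-2e^{-u}$,
\[
\Big\lVert\sum_jx_j(\xi_j\xi_j^*-I)\Big\rVert_\infty\le C\big(\norm x_2\sqrt u+\norm x_\infty u\big).
\]
\end{proposition}

\begin{proposition}[{special case of \cite[Theorem 3.2]{ALPT11}}]\label{p:alpt}
Let $\Xi_1,\dots,\Xi_m\in\R^d$ be independent, and let their marginals in all unit directions have subexponential norm at most $K$. There is $c(K)>0$ such that, for $m\le c(K)d$,
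\[
\tfrac12 d\,\norm y_2^2\le\Big\lVert\sum_jy_j\Xi_j\Big\rVert_2^2\le\tfrac32d\,\norm y_2^2\qquad\text{for all }y\in\R^m
\]
with probability at least $1-Ce^{-c\sqrt m}-2\,\mathbb P\big(\max_j|\norm{\Xi_j}_2^2/d-1|\ge\frac14\big)$.
\end{proposition}

The third is a form of the contraction principle \cite[Section 4.2]{LT91}. Let $f_0,f_1,\dots$ be finitely many bounded functions on a set, let $\varsigma_i$ be independent random signs, and let $\Phi$ be nondecreasing. Then
\begin{equation}\label{eq:contraction}
\E\,\Phi\Big(\sup\Big(f_0+\sum_{i\ge1}\varsigma_i|f_i|\Big)\Big)\le\E\,\Phi\Big(\sup\Big(f_0+\sum_{i\ge1}\varsigma_if_i\Big)\Big).
\end{equation}
Indeed, $\sup(f_0+|f_1|)$ is the larger of the two numbers $\sup(f_0\pm f_1)$, and $\sup(f_0-|f_1|)$ is at most the smaller. One applies this to one index at a time.

\section{Main results}\label{sec:main}

The noise need not be random. It is enough that it does not depend on the measurement vectors, is nearly centered, and is not concentrated on few entries.

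\begin{definition}
A vector $w\in\R^m$ is \emph{$\kappa$-admissible with level $\sigma>0$} if
\[
\frac1m\sum_jw_j^2=\sigma^2,\qquad\frac1m\sum_jw_j^6\le\kappa\sigma^6,\qquad\Big|\frac1m\sum_jw_j\Big|\le\kappa\sigma\sqrt{\frac nm}.
\]
\end{definition}

A vector of independent copies of a centered, nonzero random variable with finite sixth moment is $\kappa$-admissible for a suitable $\kappa$, with probability tending to one.

The following setting is common to all results of this section. Fix $\kappa\ge1$ and $\tau\in(0,1)$. The positive constants $c_0,c,C,n_0$ depend only on $\kappa$ and $\tau$. The integers $n\ge n_0$, $r\ge1$ and $m$ satisfy
\begin{equation}\label{eq:range}
c_0^{-1}nr\le m\le c_0n^2 .
\end{equation}
In Theorems~\ref{t:qp}--\ref{t:lower}, $w$ is a fixed $\kappa$-admissible vector with level $\sigma$.

The first theorem is a quotient property for a single noise vector. Its point is the exact leading constant together with the size of the remainder.

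\begin{theorem}[Quotient property with optimal constant]\label{t:qp}
With probability at least $1-\tau$,
\[
\Big|\frac{2\sqrt n}{\norm w_2}\,\min\{\norm U_1:\cA U=w\}-1\Big|\le C\Big(\frac nm+\Big(\frac m{n^2}\Big)^{2/5}\Big).
\]
\end{theorem}

Our main result is the following recovery guarantee.

\begin{theorem}[Error of noise-blind recovery]\label{t:upper}
Let $0\le\gamma\le1$ and $\eta=(1-\gamma)\norm w_2$. With probability at least $1-\tau$, for all $X\in\cH_n$ simultaneously,
\[
\norm{X-\Delta_{2,\eta}(\cA X+w)}_2\le C\frac{\norm{X_r^c}_1}{\sqrt r}+C\sigma\sqrt{\frac{nr}m}+C\sigma\gamma^{7/10}\Big(\frac m{n^2}\Big)^{1/5}.
\]
\end{theorem}

The last term dominates the middle one exactly when $\gamma m\ge n^{9/7}r^{5/7}$. In that case it cannot be improved for any matrix of rank at most $r$.

\begin{theorem}[Matching lower bound]\label{t:lower}
Let $\gamma$ and $\eta$ be as above, and assume $\gamma m\ge n^{9/7}r^{5/7}$. With probability at least $1-\tau$, for all $X\in\cH_n$ of rank at most $r$ simultaneously,
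\[
\norm{X-\Delta_{2,\eta}(\cA X+w)}_2\ge c\,\sigma\gamma^{7/10}\Big(\frac m{n^2}\Big)^{1/5}.
\]
\end{theorem}

Together with the usual minimax bound, this determines the rate in the whole range \eqref{eq:range}.

\begin{corollary}[Sharp rate for Gaussian noise]\label{c:rate}
Let $w\sim N(0,\sigma^2I_m)$ be independent of $\cA$, and put
\[
\mathcal E=\sigma\sqrt{nr/m}+\sigma(m/n^2)^{1/5}.
\]
For every $X$ of rank at most $r$, the error $\norm{X-\Delta(\cA X+w)}_2$ is at most $C\mathcal E$ with probability at least $1-\tau$. For some deterministic $X$ of rank at most $r$, it is at least $c\,\mathcal E$ with probability at least $1-\tau$. With $\sigma\sqrt{nr/m}$ in place of $\mathcal E$, the lower bound holds for every estimator.
\end{corollary}

So $\Delta$ is consistent when $nr\ll m\ll n^2$, and it has the minimax rate exactly when $m\lesssim n^{9/7}r^{5/7}$. At this critical sample size its error is of order $\sigma(r/n)^{1/7}$. Beyond it, the order of the error \emph{increases} with the number of measurements.

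No further denoising occurs for $m\ge c_0n^2$. Indeed, $\cA H=w$ implies $\norm w_2^2\le\norm{\cA^*w}_2\norm H_2$, and $\E\norm{\cA^*w}_2^2\le Cn^2\norm w_2^2$ for admissible $w$. Hence the error of $\Delta$ is at least $c\sigma\sqrt m/n$ with probability at least $1-\tau$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof concept and structure}

As in \cite{KZSS21,WDY22}, we first bound the smallest norm of an interpolant of the noise, and then control all interpolants whose norm is nearly that small. The two bounds have to agree in their leading constant, since the error is read off from the remainder. We obtain the first by an explicit construction in Section~\ref{sec:qp}. We obtain the second in Section~\ref{sec:upper}, from a coupling that separates the measurement vectors from the matrix $\cA^*w$.

By homogeneity we assume $\sigma=1$. Constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\kappa$ and $\tau$ and may change from line to line. The constant $c_0$ is chosen last, so $r\delta$ and $m/n^2$ are as small as we need. We call a statement \emph{likely} if, for every $\tau$, its constants can be chosen so that it holds with probability at least $1-\tau$ for large $n$. A fixed finite number of likely statements are likely together. By Markov's inequality, $\E|\xi|\le x$ makes $|\xi|\le Cx$ likely.

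We start with a crude quotient property. Estimates of this type for the Gram matrix of the $a_ja_j^*$ are known, see for instance \cite{BMMP}.

\begin{lemma}\label{l:pre}
It is likely that every vector $x=x_0\one+x'$, with $x_0\in\R$ and $x'\in\R^m$, has a preimage $U$ under $\cA$ with
\[
\norm U_1\le\sqrt n\norm U_2\le C\big(|x_0|+\norm{x'}_2/\sqrt n\big).
\]
\end{lemma}

\begin{proof}
The traceless part $\Xi_j$ of $a_ja_j^*$ has uniformly subexponential marginals, and $\norm{\Xi_j}_2^2=(1-1/n)\norm{a_j}_2^4$. Proposition~\ref{p:alpt} with $d=n^2$ gives $\norm{\cA^*y}_2\ge\norm{\sum_jy_j\Xi_j}_2\ge n\norm y_2/2$ for all $y$. So every $x'$ has a preimage of Frobenius norm at most $2\norm{x'}_2/n$. Finally, $\E\norm{\one-\cA(I/n)}_2^2\le2m/n\le2n$. Thus it is likely that $\one$ has a preimage of Frobenius norm at most $C/\sqrt n$.
\end{proof}

This allows us to regularize the noise. Call $w$ \emph{regular} if $\phi=\sqrt\delta\,w$ and $\mu_i=\mu_i(\phi)$ satisfy
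\begin{equation}\label{eq:reg}
\mu_2=1,\qquad\norm\phi_\infty\le\tfrac14,\qquad\mu_6\le C\delta^2,\qquad|\mu_1+\mu_3|\le C\delta .
\end{equation}
Then $\norm w_2^2=m$. By the Cauchy--Schwarz inequality, $\mu_4\le C\delta$ and $\frac1n\sum_j|\phi_j|^3\le C\sqrt\delta$.

\begin{lemma}\label{l:reg}
For every admissible $w$ there is a regular, deterministic $u$ for which the following is likely: $w=u+\cA E$ for some $E\in\cH_n$ with $\norm E_1\le\sqrt n\norm E_2\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Obtain $w'$ from $w$ by setting all entries of modulus above $\delta^{-1/2}/8$ to zero. The sixth moment gives $\norm{w-w'}_2\le C\delta\sqrt m$. Put $x_0=\frac1m\sum_j(w'_j+\delta w_j'^3)=O(\sqrt\delta)$ and $w''=w'-x_0\one$. Then $\frac1m\sum_j(w_j''+\delta w_j''^3)=O(\delta^{3/2})$ and $\norm{w''}_2^2=m(1+O(\delta))$. Hence $u=\sqrt m\,w''/\norm{w''}_2$ is regular, and $w-u=x_0\one+x'$ with $\norm{x'}_2\le C\delta\sqrt m$. Apply Lemma~\ref{l:pre}.
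\end{proof}

For regular $w$ we put
\[
D=\diag(\phi),\qquad Y=\frac1nADA^*=\frac{\cA^*w}{\sqrt{mn}} .
\]
The next two lemmas describe the spectrum of $Y$ near its edges $\pm2$. They are proved in the appendix. From now on $\eps_0$ denotes a sufficiently small constant.

\begin{lemma}\label{l:norm}
Let $m'\ge n$, and let $\psi\in\R^{m'}$ satisfy $\norm\psi_\infty\le\frac12$, $|\mu_1(\psi)|\le1$ and $\mu_2(\psi)\le2$. For independent standard Gaussian vectors $a_1,\dots,a_{m'}\in\K^n$,
\[
\E\Big(\Big\lVert\frac1n\sum_j\psi_ja_ja_j^*\Big\rVert_\infty-1-\mu_2(\psi)-|\mu_1(\psi)+\mu_3(\psi)|-2\mu_4(\psi)\Big)_+\le Cn^{-1/3}\log^2n .
\]
In particular, for regular $w$ it is likely that $\norm Y_\infty\le2+C\delta+n^{-2/7}$.
\end{lemma}

\begin{lemma}\label{l:count}
Let $w$ be regular and $\max(\delta,n^{-2/7})\le\eps\le\eps_0$. The expected number of eigenvalues of $Y$ with modulus in $[2-\eps,2+\eps]$ is at most $Cn\eps^{3/2}$.
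\end{lemma}

\subsection{Proof of Theorem~\ref{t:qp}}\label{sec:qp}

The theorem rests on the following construction.

\begin{proposition}\label{p:constr}
Let $w$ be regular and $\max(\delta,n^{-2/7})\le\eps\le\eps_0$. The following statements are likely.
\begin{enumerate}
\item[(a)] There is $H_1\in\cH_n$ with $2\sqrt\delta\norm{H_1}_1\le1$,
\[
\norm{\cA H_1-w}_2^2\le Cm\Big(\eps+\frac m{n^2\eps^{3/2}}\Big),\qquad|\ip w{\cA H_1-w}|\le C\eps m .
\]
\item[(b)] If $m\le2n^2\eps^{5/2}$, there is $H_2\in\cH_n$ with $\cA H_2=w$ and $2\sqrt\delta\norm{H_2}_1\le1+C\eps$.
\end{enumerate}
\end{proposition}

Under the assumption of (b), the relative residual in (a) is $O(\sqrt\eps)$. Removing it by Lemma~\ref{l:pre} would cost a factor $1+C\sqrt\eps$, which is too much. We first reduce it to $O(\eps)$ by tilting the eigenvectors of the approximate solution. This changes the nuclear norm only to second order.

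\subsubsection{Exploring the measurement vectors}

We use Gaussian conditioning \cite{Bol14,BM11} in the form of a block bidiagonalization. Fix $k,T\ge1$ with $(T+1)k\le\min(n,m)$. Start with a deterministic $V_1\in\K^{n\times k}$ with orthonormal columns. For $t=1,\dots,T$ do the following.
\begin{enumerate}
\item Reveal $V_t^*A$. Put $P_t=\sum_{s\le t}V_sV_s^*$.
\item Choose $U_t\in\K^{m\times k}$ as a function of the history. Its columns are orthonormal and orthogonal to those of $U_1,\dots,U_{t-1}$. Put $Q_t=\sum_{s\le t}U_sU_s^*$.
\item Reveal $AU_t$, and let $P_t^\perp AU_t=V_{t+1}S_t$ be the polar decomposition.
\end{enumerate}
We set $Q_0=0$ and $S_0U_0^*=0$.

\begin{lemma}\label{l:explore}
On an enlarged probability space one can add a matrix $\Gamma_t\in\K^{k\times m}$ to the history in step 1, in such a way that the following holds. Each of $\Gamma_1,S_1,\Gamma_2,S_2,\dots$ is independent of the history before it. The matrix $\Gamma_t$ is standard Gaussian, $S_t^2$ is a $k\times k$ Wishart matrix with $n-tk$ degrees of freedom, and
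\begin{equation}\label{eq:explore}
V_t^*A=\Gamma_tQ_{t-1}^\perp+S_{t-1}U_{t-1}^* .
\end{equation}
Moreover, $P_{T+1}^\perp A=ZQ_T^\perp$, where, given the full history, the columns of $Z$ are independent standard Gaussian vectors in $\Ran P_{T+1}^\perp$.
\end{lemma}

\subsubsection{An approximate interpolant}

Put
\[
T=\lceil\eps^{-1/2}\rceil,\qquad k=\lceil n\eps^{3/2}\rceil\ge n^{4/7},\qquad p=kT\le4\eps n .
\]
Run the exploration with
\[
U_t^*=R_t^{-1}\Gamma_tDQ_{t-1}^\perp,\qquad R_t=(\Gamma_tDQ_{t-1}^\perp D\Gamma_t^*)^{1/2}.
\]
The matrix $DQ_{t-1}^\perp D$ has norm at most one and trace in $[n-p,n]$. So $R_t$ is almost surely invertible. Let $c_t=\sqrt{2/(T+1)}\sin(\pi t/(T+1))$. Then $\sum_{t\le T}c_t^2=1$, $c_0=c_{T+1}=0$ for this sequence, $c_t\le CT^{-1/2}$ and $|c_{t+1}-c_t|\le CT^{-3/2}$. Define
\[
V=\sum_{t=1}^Tc_tV_t,\qquad G=\sum_{t=1}^Tc_t\Gamma_t,\qquad\Lambda=V^*A-G-GD .
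\]
Then $V^*V=I_k$, and $G$ is standard Gaussian. Building a projection from many small orthogonal increments is an idea from incremental message passing \cite{MZ24}. Here both the number and the rank of the increments grow with $n$.

Write $h_j$, $g_j$, $\Lambda_j$ for the columns of $V^*A$, $G$, $\Lambda$, so that $h_j=(1+\phi_j)g_j+\Lambda_j$. Let $\Gamma\in\K^{p\times m}$ consist of the blocks $\Gamma_1,\dots,\Gamma_T$, and put $Q=Q_T$.

\begin{lemma}\label{l:Lambda}
It is likely that $Q\preceq\frac2nD\Gamma^*\Gamma D$, and that, for all $j$,
\[
Q_{jj}\le C\eps\phi_j^2,\qquad\norm{\Lambda_j}_2\le C|\phi_j|\sqrt{\eps k},\qquad|\RE\ip\Lambda{GD}|\le C\eps kn .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p:net} and a union bound, it is likely that $\Gamma D^2\Gamma^*\succeq\frac n2I$ and that all $R_t^2$ and $S_t^2$ are within $p+C\sqrt{nk}$ of $nI$ in operator norm. Then $\norm{S_tR_t^{-1}-I}_\infty\le C\sqrt\eps$. Since $\Gamma_t$ is independent of $Q_{t-1}$, it is also likely that $\norm{\Gamma_tx}_2\le2\sqrt k\norm x_2$ for all $t$, all $j$ and all $x\in\{e_j,Q_{t-1}e_j,DQ_{t-1}e_j\}$.

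The projection $Q$ has range $\Ran(D\Gamma^*)$, so $Q=D\Gamma^*(\Gamma D^2\Gamma^*)^{-1}\Gamma D\preceq\frac2nD\Gamma^*\Gamma D$. It follows that $\norm{Q_{t-1}e_j}_2^2\le Q_{jj}\le8p\phi_j^2/n\le C\eps\phi_j^2$.

By \eqref{eq:explore} we have $\Lambda=\sum_t\Lambda^{(t)}$, where
\[
\Lambda^{(t)}=-c_t\Gamma_tQ_{t-1}-c_{t+1}S_tR_t^{-1}\Gamma_tDQ_{t-1}+(c_{t+1}S_tR_t^{-1}-c_tI)\Gamma_tD .
\]
The bounds above give $\norm{\Lambda^{(t)}e_j}_2\le C|\phi_j|\sqrt{\eps k/T}$. For a unitary $k\times k$ matrix $O$, the substitution $(\Gamma_t,S_t)\mapsto(O\Gamma_t,OS_tO^*)$ preserves the conditional law given the earlier history, and maps $\Lambda^{(t)}$ to $O\Lambda^{(t)}$. So the direction of $\Lambda^{(t)}e_j$ is conditionally uniform. Hence it is likely that, for all $j$ and all $s<t$,
\[
|\ip{\Lambda^{(s)}e_j}{\Lambda^{(t)}e_j}|\le C\sqrt{k^{-1}\log n}\,\norm{\Lambda^{(s)}e_j}_2\norm{\Lambda^{(t)}e_j}_2 .
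\]
Since $T^2k^{-1}\log n\le Cn^{-2/7}\log n$, summation gives the bound on $\Lambda_j$.

For the last claim write $GD+\Lambda=F-F'$, with $F=\sum_tc_{t+1}S_tU_t^*$ and $F'=\sum_tc_t\Gamma_tQ_{t-1}$. Then
\[
2\RE\ip\Lambda{GD}=\norm F_2^2-\norm{GD}_2^2+\norm{F'}_2^2-2\RE\ip{F'}F-\norm\Lambda_2^2 .
\]
Both $\norm F_2^2=\sum_tc_{t+1}^2\tr S_t^2$ and $\norm{GD}_2^2$ have mean $kn(1+O(\eps))$ and variance at most $2kn$. The matrices $Q_{t-1}$ and $FQ_{t-1}$ are known before $\Gamma_t$. So $F'$ and $\ip{F'}F=\sum_tc_t\ip{\Gamma_t}{FQ_{t-1}}$ are sums of martingale differences, and $\E\norm{F'}_2^2\le kp$ and $\E|\ip{F'}F|^2\le kn$. Finally, $\norm\Lambda_2^2\le C\eps kn$ by the bound on the columns. As $\sqrt{kn}\le\eps kn$, the claim follows.
\end{proof}

Put $\nu_j=\norm{g_j}_2^2/k-1$. These variables are independent and centered, with $\E\nu_j^2\le2/k$ and $\E\nu_j^4\le C/k^2$. It is likely that all $|\nu_j|\le1$. Define the residual $\rho$ by
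\begin{equation}\label{eq:rho}
\cA(VV^*/k)=\one+(2+\mu_3)\phi+\rho .
\end{equation}
Expanding $\norm{h_j}_2^2/k$ gives
\[
\rho_j=(\phi_j^2-\mu_3\phi_j)+(1+\phi_j)^2\nu_j+\tfrac2k(1+\phi_j)\RE\ip{g_j}{\Lambda_j}+\tfrac1k\norm{\Lambda_j}_2^2 .
\]
Let $\beta_j=\phi_j^2+\sqrt\eps|\phi_j|+|\nu_j|$. We claim that the following is likely:
\begin{equation}\label{eq:rhobounds}
|\rho_j|\le C\beta_j\ \text{ for all }j,\qquad\norm\beta_2^2\le C(\eps n+m/k),\qquad|\ip\phi\rho|\le C\eps n .
\end{equation}
The first two bounds follow from Lemma~\ref{l:Lambda}, \eqref{eq:reg} and $\delta\le\eps$. For the third, multiply the four terms of $\rho_j$ by $\phi_j$ and sum over $j$. The first sum vanishes. The second is centered with variance $O(n/k)$. The third equals $\frac2k\RE\ip{GD}\Lambda+O(\sqrt\eps\sum_j|\phi_j|^3)=O(\eps n)$. The fourth is $O(\eps\sum_j|\phi_j|^3)$.

\begin{proof}[Proof of Proposition~\ref{p:constr}(a)]
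Apply the construction to $\phi$ and, separately, to $-\phi$. This gives $V_\pm$ and $\rho^\pm$. Since $\mu_3$ changes sign, \eqref{eq:rho} yields $\cA(V_+V_+^*-V_-V_-^*)/k=4\phi+\rho^+-\rho^-$. By \eqref{eq:rhobounds}, the matrix $H_1=(V_+V_+^*-V_-V_-^*)/(4k\sqrt\delta)$ has the required properties.
\end{proof}

\subsubsection{The correction step}

Assume now $m\le2n^2\eps^{5/2}$. Then $m/k\le2\eps n$ and $1/k\le2\eps^2$. By \eqref{eq:reg} and the moments of $\nu_j$, it is likely that
\begin{equation}\label{eq:beta}
\norm\beta_2^2\le C\eps n,\qquad\sum_j\beta_j^2(\phi_j^2+\beta_j^2)\le C\Big(\delta^2n+\eps\delta n+\frac nk+\frac m{k^2}\Big)\le C\eps^2n .
\end{equation}
We would like to add $M=-\frac12G\diag(\rho)$ to $V^*A$. The unexplored part of $A$ can only produce $M'=MQ^\perp$. The next lemma shows that little is lost.

\begin{lemma}\label{l:M}
It is likely that $\norm M_\infty^2\le C\eps n$ and $\norm{MQ}_2^2\le C\eps^2nk$.
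\end{lemma}

\begin{proof}
Given all $\nu_j$, the $\beta_j$ are fixed and bounded, and the $g_j$ are independent and uniform on spheres of radius at most $\sqrt{2k}$. Proposition~\ref{p:net} gives
\[
\norm M_\infty^2\le C\Big\lVert\sum_j\beta_j^2g_jg_j^*\Big\rVert_\infty\le C(\norm\beta_2^2+k)\le C\eps n .
\]
The matrices $g_j(\Gamma e_j)^*$ are independent. They have a common mean $J$, with $\norm J_2^2=k$. The centered matrices $\Xi_j=g_j(\Gamma e_j)^*-J$ have uniformly subexponential marginals, and $\max_j\norm{\Xi_j}_2^2\le Cpk$ with probability tending to one. Append independent real standard Gaussian coordinates to each $\Xi_j$, until the real dimension is a large constant times $pk+m$. Proposition~\ref{p:alpt} applies to the padded vectors. Dropping the padding gives $\norm{\sum_jy_j\Xi_j}_2^2\le C(pk+m)\norm y_2^2$ for all $y$. Therefore
\[
\norm{MQ}_2^2\le\frac2n\norm{MD\Gamma^*}_2^2=\frac1{2n}\Big\lVert\sum_j\rho_j\phi_j(J+\Xi_j)\Big\rVert_2^2\le\frac Cn\Big(k\ip\phi\rho^2+(pk+m)\sum_j\rho_j^2\phi_j^2\Big).
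\]
Now use \eqref{eq:rhobounds}, \eqref{eq:beta} and $pk+m\le6\eps nk$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:constr}(b)]
Condition on a history for which all the preceding bounds hold. We have $\norm{MQe_j}_2^2\le\norm M_\infty^2Q_{jj}\le C\eps^2n\le Ck$. So $h_j$, $Me_j$ and $M'e_j$ all have norm $O(\sqrt k)$. Also, $\frac1k\RE\ip{g_j}{h_j}=1+O(|\phi_j|+\beta_j)$. Since $Me_j=-\frac12\rho_jg_j$, \eqref{eq:rho} gives
\begin{equation}\label{eq:ideal}
\tfrac1k\norm{h_j+M'e_j}_2^2=1+(2+\mu_3)\phi_j+O\Big(\beta_j(|\phi_j|+\beta_j)+k^{-1/2}\norm{MQe_j}_2\Big).
\end{equation}
By \eqref{eq:beta} and Lemma~\ref{l:M}, the squares of the error terms sum to $O(\eps^2n)$.

Let $Z$ be as in Lemma~\ref{l:explore}, and put
\[
N=n-(T+1)k\ge n/2,\qquad\Theta=\frac1NZM'^*,\qquad W=\frac1k(V+\Theta)(V+\Theta)^* .
\]
Let $q=\norm{M'}_2^2/(kN)\le C\eps$. Since $V^*\Theta=0$, we have $\tr W=1+\norm\Theta_2^2/k$, and $\norm\Theta_2^2/k$ has conditional mean $q$. So $\norm W_1\le1+C\eps$ is likely.

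To compute $\cA W$, fix $j$ and put $u=Q^\perp e_j$, $\hat u=u/\norm u_2$ and $\chi=\norm{Z\hat u}_2$. In distribution, $Z^*Z\hat u=\chi^2\hat u+\chi(I-\hat u\hat u^*)\xi$, where $\xi\in\K^m$ is standard Gaussian and independent of $\chi$. Hence
\[
\Theta^*a_j=\frac1NM'Z^*Zu=\alpha M'e_j+\frac{\chi\norm u_2}NM'\xi,\qquad\alpha=\frac{\chi^2-\chi\hat u^*\xi}N,
\]
and
\[
(\cA W)_j=\frac1k\norm{h_j+\alpha M'e_j}_2^2+\frac{2\chi\norm u_2}{kN}\RE\ip{h_j+\alpha M'e_j}{M'\xi}+\frac{\chi^2\norm u_2^2}N\cdot\frac{\norm{M'\xi}_2^2}{kN}.
\]
We have $\norm u_2^2=1-Q_{jj}$ and $\norm{M'e_j}_2\le\norm{M'}_\infty\le C\sqrt{\eps n}$. In every fixed moment, and for every fixed $x\in\K^k$,
\begin{gather*}
\alpha-1=O(n^{-1/2}),\qquad\chi^2/N-1=O(n^{-1/2}),\\
\ip x{M'\xi}=O(\norm x_2\sqrt{\eps n}),\qquad\norm{M'\xi}_2^2-\norm{M'}_2^2=O(\sqrt k\,\eps n).
\end{gather*}
By H\"older's inequality, the conditional second moment of $(\cA W)_j-\frac1k\norm{h_j+M'e_j}_2^2-q$ is at most $C(\eps/k+\eps^2Q_{jj}^2)$. The sum over $j$ is at most $C(\eps m/k+\eps^2p)\le C\eps^2n$. Together with \eqref{eq:ideal}, it is likely that
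\[
\cA W=(1+q)\one+(2+\mu_3)\phi+\rho',\qquad\norm{\rho'}_2\le C\eps\sqrt n .
\]
Apply this to $\phi$ and to $-\phi$, obtaining $W_\pm$. By Lemma~\ref{l:pre}, $\cA(W_+-W_-)-4\phi=\cA U$ with $\norm U_1\le C\eps$. Take $H_2=(W_+-W_--U)/(4\sqrt\delta)$.
\end{proof}

\subsubsection{Combining the results}

For every $\gamma\in[0,1]$ we have
\begin{equation}\label{eq:amgm}
\max\Big\{\delta,\ \gamma^{7/5}\Big(\frac m{n^2}\Big)^{2/5}\Big\}\ge\delta^{2/7}\Big(\gamma^{7/5}\Big(\frac m{n^2}\Big)^{2/5}\Big)^{5/7}=\gamma n^{-2/7}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:qp}]
Note that $2\sqrt n/\norm w_2=2\sqrt\delta$. By Lemma~\ref{l:reg}, passing to a regular vector changes the minimum by $O(\sqrt\delta)$. So we may assume that $w$ is regular. Put $\eps=\delta+(m/n^2)^{2/5}$, which is at least $n^{-2/7}$ by \eqref{eq:amgm}. Proposition~\ref{p:constr}(b) gives the upper bound. If $\cA U=w$, then $1=\sqrt\delta\ip YU\le\sqrt\delta\norm Y_\infty\norm U_1$. Lemma~\ref{l:norm} gives the lower bound.
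\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}\label{sec:upper}

\subsubsection{A uniform inequality}

For regular $w$ and $H\in\cH_n$ define
\[
\lambda(H)=\frac1m\ip w{\cA H}=\sqrt\delta\ip YH,\qquad\varrho(H)=\frac1{\sqrt m}\norm{\cA H-\lambda(H)w}_2 .
\]
By Lemma~\ref{l:norm}, $\lambda(H)$ is at most about $2\sqrt\delta\norm H_1$. The next proposition adds a Frobenius term to this inequality and keeps the constant $2$.

\begin{proposition}\label{p:uniform}
Let $w$ be regular and $\sqrt\delta\le\theta\le\frac14$. It is likely that, for all $H\in\cH_n$,
\begin{equation}\label{eq:uniform}
\lambda(H)+c\,\theta\norm H_2\le2\sqrt\delta\,\big(1+C\theta^2+n^{-2/7}\big)\norm H_1+C\theta\varrho(H).
\end{equation}
\end{proposition}

A Frobenius term is what the small-ball method \cite{Men15} provides. We need to apply that method with $Y$ held fixed, but the $a_j$ are not independent given $Y$. So we group indices with nearly equal noise values, condition on the sample covariance of each group, and resample. Taking differences of paired measurements is borrowed from \cite{CCG15,CZ15}.

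\begin{proof}
\emph{Step 1: grouping.} Let $\ell=C_0n$, where the even integer $C_0$ is a large constant chosen below. At least $3m/4$ indices satisfy $|w_j|\le2$. Sort them by the value of $w_j$, and cut out consecutive groups $I_1,I_2,\dots$ of size $\ell$ that cover at least $m/2$ indices. Split each group into pairs. Obtain $\bar w$ from $w$ by replacing the entries of each group by their mean. The ranges of $w$ on the groups have total length at most $4$. Hence
\begin{equation}\label{eq:wbar}
\norm{w-\bar w}_2^2\le16\ell=16C_0\delta m .
\end{equation}

\emph{Step 2: resampling.} Put $\Sigma_l=\ell^{-1}\sum_{j\in I_l}a_ja_j^*$, and $o_j=\Sigma_l^{-1/2}a_j$ for $j\in I_l$. By rotation invariance, $(o_j)_{j\in I_l}$ is independent of $\Sigma_l$. Also $\sum_{j\in I_l}o_jo_j^*=\ell I$. Let $L_l$ be copies of $\Sigma_l^{1/2}$ that are independent of each other and of $A$, and set
\[
\tilde a_j=\Sigma_l^{1/2}L_lo_j\qquad(j\in I_l).
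\]
Let $\cF$ be generated by all $\Sigma_l$ and by the $a_j$ outside the groups. Then $\cA^*\bar w$ is $\cF$-measurable. Given $\cF$, the $\tilde a_j$ are \emph{independent} centered Gaussian vectors with covariance $\Sigma_l$. For a pair $i=(j,j')$ put
\[
(\cB H)_i=\tilde a_j^*H\tilde a_j-\tilde a_{j'}^*H\tilde a_{j'} .
\]
Let $\Omega\in\cF$ be the event that $\frac12I\preceq\Sigma_l\preceq2I$ for all $l$. It is likely by Proposition~\ref{p:net}. The variable $\norm{o_j}_2^2$ is a multiple of a beta variable, with mean $n$ and variance at most $2n$. So the event $\Omega'$ that $\sum_j|\norm{o_j}_2^2-n|\le Cm\sqrt n$ is likely as well.

\emph{Step 3: resampling changes little.} Let $\tilde\E$ denote expectation over the $L_l$. We claim that on $\Omega\cap\Omega'$, for all $H\in\cH_n$ and $x\in\R$,
\begin{equation}\label{eq:resample}
\tilde\E\norm{\cB H}_1\le2\norm{\cA H-x\bar w}_1+CC_0^{-1/2}m\norm H_2 ,
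\end{equation}
where $C$ does not depend on $C_0$.

Fix a group, and write $L=L_l$ and $K=\Sigma_l^{1/2}H\Sigma_l^{1/2}$. Then $\norm K_2\le2\norm H_2$, $(\cA H)_j=o_j^*Ko_j$ and $\tilde a_j^*H\tilde a_j=o_j^*LKLo_j$. By unitary invariance and $\tilde\E L^2=I$, there is a number $\omega$, independent of $K$, with
\[
\tilde\E\,LKL=(1-\omega)K+\omega\,\frac{\tr K}nI .
\]
Testing on traceless $K$ gives $|\omega|\le\tilde\E[(1+\norm L_\infty)\norm{L-I}_\infty]\le CC_0^{-1/2}\le1$. As $|\tr K|\le\sqr n\norm K_2$ and $\bar w_j=\bar w_{j'}$, the sum of $|\tilde\E(\cB H)_i|$ over all pairs obeys the bound \eqref{eq:resample}.

It remains to bound the fluctuations. We can write $L=(\tilde G\tilde G^*/\ell)^{1/2}$ with $\tilde G$ standard Gaussian. This map is $\sqrt{2/\ell}$-Lipschitz for the Frobenius norm \cite{AY81}. The gradient of $o_j^*LKLo_j$ in $L$ has norm at most $2\norm{o_j}_2\norm{KLo_j}_2$. By the Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality, the standard deviations of these variables in one group sum to at most
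\[
\frac C{\sqrt\ell}\Big(\sum_{j\in I_l}\norm{o_j}_2^2\Big)^{1/2}\Big(\sum_{j\in I_l}\tilde\E\norm{KLo_j}_2^2\Big)^{1/2}=C\sqrt{\ell n}\,\norm K_2=CC_0^{-1/2}\ell\norm K_2 .
\]
Summing over the groups proves \eqref{eq:resample}.

\emph{Step 4: the resampled process.} For a pair $i=(j,j')$ in $I_l$, put $u_i=(\tilde a_j+\tilde a_{j'})/\sqrt2$ and $v_i=(\tilde a_j-\tilde a_{j'})/\sqrt2$. Given $\cF$, these are independent Gaussian vectors with covariance $\Sigma_l$, and $(\cB H)_i=\ip{u_iv_i^*+v_iu_i^*}H$. The first two absolute moments of a Gaussian bilinear form are comparable. So on $\Omega$ we have $\E[\norm{\cB H}_1\mid\cF]\ge c_*m\norm H_2$ with an absolute constant $c_*>0$. Put
\[
\mathcal Z=\sup_{\norm H_1\le1}\frac{\ip{\cA^*\bar w}H+\theta\big(c_*m\norm H_2-\norm{\cB H}_1\big)}{\sqrt{mn}} ,
\]
and let $\Phi\ge0$ be convex and nondecreasing.

Work on $\Omega$, conditionally on $\cF$. Bound $c_*m\norm H_2$ by the mean of $\norm{\cB'H}_1$ for an independent copy $\cB'$, apply Jensen's inequality, and insert random signs. Then split the supremum into two halves, each of which receives half of the linear term. By convexity, \eqref{eq:contraction} and the symmetry of $u_i$,
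\[
\E[\Phi(\mathcal Z)\mid\cF]\le\E\Big[\Phi\Big(\frac1{\sqrt{mn}}\Big\lVert\cA^*\bar w+2\theta\sum_i(u_iv_i^*+v_iu_i^*)\Big\rVert_\infty\Big)\Bigm|\cF\Big].
\]
The integrand is convex in $(u_i)$ and, separately, in $(v_i)$. So the expectation does not decrease if we add independent Gaussian vectors that raise all covariances to $2I$. After this, $u_iv_i^*+v_iu_i^*$ has the law of $2(a'a'^*-a''a''^*)$, with new independent standard Gaussian vectors $a',a''$.

The resulting matrix is of the form treated in Lemma~\ref{l:norm}. Its weight vector $\psi$ consists of $\sqrt\delta\,\bar w$ and at most $m$ entries $\pm4\theta\sqrt\delta$, equally many of each sign. By \eqref{eq:reg} and \eqref{eq:wbar},
\[
\mu_1(\psi)=\mu_1,\quad\mu_2(\psi)\le1+16\theta^2,\quad\mu_3(\psi)=\mu_3+O(\delta),\quad\mu_4(\psi)\le C\delta .
\]
Taking $\Phi(x)=(x-2-C\theta^2)_+$ gives $\E[1_\Omega\Phi(\mathcal Z)]\le Cn^{-1/3}\log^2n$. By the inequalities of Jensen and Markov, it is likely that $\tilde\E\mathcal Z\le2+C\theta^2+n^{-2/7}$.

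\emph{Step 5: conclusion.} Choose $C_0$ so that the last term of \eqref{eq:resample} is at most $\frac12c_*m\norm H_2$. Move $\tilde\E$ inside the supremum, and use \eqref{eq:resample} with $x=\lambda=\lambda(H)$. For all $H$ we obtain
\[
\frac1m\ip{\bar w}{\cA H}+\frac{c_*}2\theta\norm H_2-\frac{2\theta}m\norm{\cA H-\lambda\bar w}_1\le\sqrt\delta\,(2+C\theta^2+n^{-2/7})\norm H_1 .
\]
We have $w-\bar w\perp\bar w$ and $\cA H-\lambda w\perp w$. So \eqref{eq:wbar} gives
\[
\tfrac1m\ip{\bar w}{\cA H}\ge\lambda-C\delta|\lambda|-C\sqrt\delta\,\varrho(H),\qquad\tfrac1m\norm{\cA H-\lambda\bar w}_1\le\varrho(H)+C\sqrt\delta|\lambda| .
\]
Finally, $\sqrt\delta\le\theta$, and $|\lambda|\le3\sqrt\delta\norm H_1$ by Lemma~\ref{l:norm}. This proves \eqref{eq:uniform}.
\end{proof}

\subsubsection{Combining the results}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
By Lemma~\ref{l:reg}, the data equal $\cA X'+u$, where $X'=X+E$ and $u$ is regular. We have $\norm u_2=\norm w_2$, $\norm E_2\le C/\sqrt m$ and $\norm{(X')_r^c}_1\le\norm{X_r^c}_1+C\sqrt\delta$. Rename $u$ as $w$. It suffices to bound $H=\Delta_{2,\eta}(\cA X'+w)-X'$. Put
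\[
\theta^2=C_1r\delta+\gamma^{7/5}(m/n^2)^{2/5},\qquad C_1=(24/c)^2,
\]
where $c\le1$ is the constant in \eqref{eq:uniform}. Then $\sqrt\delta\le\theta\le\frac14$, and $\gamma n^{-2/7}\le\theta^2$ by \eqref{eq:amgm}.

\emph{Step 1: a cheap feasible point.} We claim that it is likely that some $H_0\in\cH_n$ satisfies
\begin{equation}\label{eq:H0}
\norm{\cA H_0-w}_2\le\eta,\qquad2\sqrt\delta\norm{H_0}_1\le\gamma+C\theta^2 .
\end{equation}
If $\eps_0\gamma\le\theta^2$, take the preimage of $\gamma w$ from Lemma~\ref{l:pre}. Otherwise put $\eps=\theta^2/\gamma$. Then $\max(\delta,n^{-2/7})\le\eps\le\eps_0$ and $\gamma m\le n^2\eps^{5/2}$, so Proposition~\ref{p:constr} applies. If $\gamma\ge\frac12$, take $H_0=\gamma H_2$.

If $\gamma<\frac12$, take $H_0=\gamma'H_1$ with $\gamma'=\gamma+C'\theta^2=\gamma(1+C'\eps)$. As long as $\gamma'\le\frac32\gamma$,
\[
\frac1m\norm{\cA H_0-w}_2^2\le(1-\gamma')^2+C\gamma\eps+C\gamma^2\frac\eps\gamma\le(1-\gamma)^2-\frac34C'\theta^2+2C\theta^2,
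\]
where $C$ does not depend on $C'$. Choose $C'=3C$, and decrease $\eps_0$ so that $C'\eps_0\le\frac12$. This proves \eqref{eq:H0}.

\emph{Step 2: consequences of optimality and feasibility.} The matrix $X'+H_0$ is feasible, so $\norm{X'+H}_1\le\norm{X'}_1+\norm{H_0}_1$. Let $\Pi$ be the projection onto the range of $X'_r$. Split $H=H'+H''$ with $H''=\Pi^\perp H\Pi^\perp$. Then $H'$ has rank at most $2r$, so $\norm{H'}_1\le\sqrt{2r}\norm H_2$. Also
\[
\norm{X'+H}_1\ge\norm{X'_r}_1+\norm{H''}_1-\norm{(X')_r^c}_1-\norm{H'}_1 .
\]
Hence $\norm H_1\le\norm{H_0}_1+2\norm{(X')_r^c}_1+2\norm{H'}_1$, and
\begin{equation}\label{eq:cone}
2\sqrt\delta\norm H_1\le\gamma+C\theta^2+4\sqrt\delta\norm{X_r^c}_1+6\sqrt{r\delta}\norm H_2 .
\end{equation}
Write $\lambda=\lambda(H)$ and $\varrho=\varrho(H)$. Feasibility of the minimizer means $(1-\lambda)^2+\varrho^2\le(1-\gamma)^2$, which implies
\begin{equation}\label{eq:feas}
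\lambda\ge\gamma+\varrho^2/2 .
\end{equation}

\emph{Step 3: conclusion.} Insert \eqref{eq:cone} and \eqref{eq:feas} into \eqref{eq:uniform}. Since $1+C\theta^2+n^{-2/7}\le2$ and $\gamma n^{-2/7}\le\theta^2$,
\[
\gamma+\tfrac12\varrho^2+c\theta\norm H_2\le\gamma+C\theta^2+8\sqrt\delta\norm{X_r^c}_1+12\sqrt{r\delta}\norm H_2+C\theta\varrho .
\]
The leading terms $\gamma$ cancel. Moreover, $C\theta\varrho-\frac12\varrho^2\le\frac12C^2\theta^2$ and $12\sqrt{r\delta}\le\frac12c\theta$. We conclude that $\norm H_2\le C\theta+C\norm{X_r^c}_1/\sqrt r$. None of the events used depends on $X$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:lower} and Corollary~\ref{c:rate}}

The error matrix nearly attains equality in $\ip YH\le\norm Y_\infty\norm H_1$. So it has to concentrate on the few extreme eigenvectors of $Y$, and this forces a large Frobenius norm.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
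Keep the notation and the events of the previous proof. The assumption means that $r\delta\le\gamma^{7/5}(m/n^2)^{2/5}$. So $\eps=\theta^2/\gamma$ satisfies
\[
\max(\delta,n^{-2/7})\le\eps\le C(\gamma m/n^2)^{2/5}.
\]
Since $X_r^c=0$ and $\norm H_2\le C\theta$, inequality \eqref{eq:cone} gives $2\sqrt\delta\norm H_1\le\gamma(1+C_2\eps)$ for a constant $C_2$. Choose a constant $C_3\ge2C_2+2$ such that $\norm Y_\infty\le2+C_3\eps$ is likely. For small $c_0$ we have $C_3\eps\le\eps_0$.

Clip the eigenvalues of $Y$ at $\pm(2-C_3\eps)$, and let $Y'$ be the part removed. By Lemma~\ref{l:count}, applied with $C_3\eps$, it is likely that $\norm{Y'}_2\le C\eps\sqrt{n\eps^{3/2}}$. Now \eqref{eq:feas} yields
\[
\gamma\le\sqrt\delta\ip YH\le\sqrt\delta(2-C_3\eps)\norm H_1+\sqrt\delta\norm{Y'}_2\norm H_2\le\gamma(1-\eps)+C\sqrt{\delta n}\,\eps^{7/4}\norm H_2 .
\]
Therefore
\[
\norm H_2\ge c\,\gamma\,\frac{\sqrt m}n\,\eps^{-3/4}\ge c\,\gamma^{7/10}\Big(\frac m{n^2}\Big)^{1/5}.
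\]
The right side is at least $c\sqrt\delta$, while $\norm E_2\le C\sqrt{\delta/n}$. So the same bound holds for the actual error $H+E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rate}]
With probability tending to one, $w$ is $16$-admissible with a level between $\sigma/2$ and $2\sigma$. By Theorems~\ref{t:upper} and~\ref{t:lower} with $\gamma=1$, only the lower bound for arbitrary estimators remains. It is standard, compare \cite{CP11,CZ15}, and we include the argument.

Let $\mathcal T$ be the real vector space of matrices $B=\left(\begin{smallmatrix}0&\Xi^*\\\Xi&0\end{smallmatrix}\right)$ with $\Xi\in\K^{(n-r)\times r}$. Its dimension is $d\ge nr/2$. Draw $B$ with independent $N(0,\sigma^2/m)$ coordinates in an orthonormal basis. For $x>0$, the matrix $X=\left(\begin{smallmatrix}xI_r&\Xi^*\\\Xi&\Xi\Xi^*/x\end{smallmatrix}\right)$ has rank $r$. Subtract the known contribution of $xI_r$ from the data. As $x\to\infty$, the joint law of $A$, $B$ and the data converges in total variation to that of $(A,B,\cA B+w)$.

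In this linear model the posterior of $B$ is Gaussian with covariance $\sigma^2(mI+\cA_{\mathcal T}^*\cA_{\mathcal T})^{-1}$, where $\cA_{\mathcal T}$ is the restriction to $\mathcal T$. Since $\E\tr\cA_{\mathcal T}^*\cA_{\mathcal T}\le2md$, it is likely that half of the eigenvalues of this covariance are at least $c\sigma^2/m$. A Gaussian measure gives the largest mass to a ball of fixed radius when the ball is centered at the mean. So for every estimator it is likely that $B$ is missed by at least $c\sigma\sqrt{d/m}$. For large $x$ the same holds for $X$, whose projection onto $\mathcal T$ is $B$. Fubini's theorem provides a deterministic $X$.
\end{proof}

\section{Conclusion and Future work}

Noise-blind nuclear norm minimization from Gaussian rank-one measurements averages out random noise at a polynomial rate. Ignoring the noise costs only a constant factor up to $m\approx n^{9/7}r^{5/7}$. Beyond that point, the error is governed by the number of eigenvalues of $\cA^*w$ near the edges of its spectrum.

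Our results determine orders and not constants, and the constants depend on the failure probability. We have not treated the positive semidefinite estimator of \cite{ETZK25,Def25}, because the last correction in Proposition~\ref{p:constr} need not preserve positivity. The proofs use the rotation invariance of the $a_j$ throughout. It would be interesting to know whether the same rate holds for subgaussian vectors, or for more structured models such as blind deconvolution.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:explore}}

At any stage, let $P$ and $Q$ be the projections onto the spans of the directions revealed so far, on the left and on the right. We maintain the following property. The matrices $PA$ and $AQ$ are known, and, given the history, $P^\perp AQ^\perp$ is a standard Gaussian element of the space $\{P^\perp BQ^\perp:B\in\K^{n\times m}\}$. This holds at the start. Each step reveals an orthogonal component of this Gaussian element, chosen as a function of the history. So the property is preserved.

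In step 1, put $\Gamma_t=V_t^*AQ_{t-1}^\perp+\Gamma_t'Q_{t-1}$ with a new independent standard Gaussian matrix $\Gamma_t'$. Then $\Gamma_t$ is standard Gaussian given the history. In step 3, the columns of $P_t^\perp AU_t$ are conditionally independent standard Gaussian vectors in a space of dimension $n-tk\ge k$. This gives the law of $S_t$.

By construction, the columns of $AU_s$ lie in $\Ran P_{s+1}$, and $V_{s+1}^*AU_s=S_s$. Hence $V_t^*AQ_{t-1}=S_{t-1}U_{t-1}^*$, which proves \eqref{eq:explore}. It also follows that $P_{T+1}^\perp AQ_T=0$. Take $Z=P_{T+1}^\perp(A+A'Q_T)$, where $A'$ is an independent copy of $A$. \qed

\subsection{Proof of Lemma~\ref{l:norm}}

In this proof $A$ has $m'$ columns, $D=\diag(\psi)$ and $Y=\frac1nADA^*$. Proposition~\ref{p:net} gives $\E\norm Y_\infty^2\le C$. Put $x_j=\psi_j/(1-\psi_j)$, so that $x_j\le\psi_j+\psi_j^2+\psi_j^3+2\psi_j^4$. It suffices to prove
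\begin{equation}\label{eq:top}
\E\Big(\lambda_{\max}(Y)-1-\frac1n\sum_jx_j\Big)_+\le Cn^{-1/3}\log^2n
\end{equation}
and to apply this to $\psi$ and to $-\psi$.

Run the exploration with $k=1$ and $T=\lceil n^{1/6}\rceil$. Choose $U_t$ so that $DA^*V_t\in\Ran Q_t$. Then $YV_t\in\Ran P_{t+1}$. So $\Ran P_T$ contains $\pi(Y)V_1$ for every polynomial $\pi$ of degree less than $T$.

Let $v=\sum_{t\le T}o_tV_t$ be a unit vector, and let $\Gamma$ have the rows $\Gamma_t$. By \eqref{eq:explore}, $v^*A=g+f$, where $g=o^*\Gamma$ and
\[
\norm f_2\le\max_tS_t+\Big(\sum_t\norm{\Gamma_tQ_{t-1}}_2^2\Big)^{1/2}\le\sqrt n+\zeta .
\]
Here $\zeta\ge0$ does not depend on $v$, and $\E\zeta^2\le CT^2$. For each $j$,
\[
x_j|g_j|^2+|f_j|^2-\psi_j|g_j+f_j|^2=(1-\psi_j)|f_j-x_jg_j|^2\ge0 .
\]
Summing over $j$ gives
\[
n\,v^*Yv\le(\sqrt n+\zeta)^2+\sum_jx_j+\Big\lVert\Gamma\diag(x)\Gamma^*-\Big(\sum_jx_j\Big)I\Big\rVert_2 .
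\]
The last term has second moment at most $2T^2\norm x_2^2\le CT^2n$. So \eqref{eq:top} holds with $\lambda_{\max}(Y)$ replaced by the largest Rayleigh quotient on $\Ran P_T$, even with right side $CT/\sqrt n$.

We finish with the usual analysis of the Lanczos method \cite{KW92}. Write $\lambda=\lambda_{\max}(Y)$ and $K=2\norm Y_\infty$. By unitary invariance, outside an event of probability $C/n$, the projection of $V_1$ onto the top eigenspace has squared norm at least $n^{-3}$. Put $\omega=(C\log n/T)^2$ with a large constant $C$. A rescaled Chebyshev polynomial $\pi$ of degree $T-1$ satisfies $|\pi|\le1$ on $[\lambda-K,\lambda-\omega K]$ and $\pi(\lambda)\ge\frac12(1+2\sqrt\omega)^{T-1}\ge n^2$. So the Rayleigh quotient of $\pi(Y)V_1$ is at least $\lambda-\omega K-K/n$. On the exceptional event the loss is at most $K$. The expected loss is therefore $O(\omega+n^{-1/2})$, which proves \eqref{eq:top}. \qed

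\subsection{Proof of Lemma~\ref{l:count}}

We use the resolvent method with Gaussian integration by parts \cite{PS11}. Replacing $\phi$ by $-\phi$, it suffices to treat the edge at $2$. For $\eps\le y\le1$ put
\[
z=2+iy,\qquad R=(z-Y)^{-1},\qquad s_n=\tfrac1n\tr R,\qquad s=\E s_n,\qquad\zeta_j=\tfrac1na_j^*Ra_j .
\]
Then $\IM s_n<0$ and $zs-1=\frac1n\sum_j\phi_j\E\zeta_j$. Integration by parts in $a_j$ gives
\begin{equation}\label{eq:ibp}
\E\zeta_j=s+\phi_j\E[s_n\zeta_j]+O\Big(\frac{|\phi_j|}{ny^2}\Big).
\end{equation}
The last term occurs only in the real case, where it equals $\phi_jn^{-2}\E\,a_j^*R^2a_j$.

Suppose that $|s|\le2$. As a function of $A$, the variable $s_n$ satisfies
\[
\norm{\nabla s_n}_2^2\le Cn^{-4}\norm{AD}_\infty^2\norm{R^2}_2^2\le Cn^{-3}y^{-3}\norm{AD}_\infty^2|\IM s_n| .
\]
By Proposition~\ref{p:net}, $\norm{AD}_\infty^2$ has an exponential tail above $Cn$. Also $|\IM s_n|\le1/y$ and $\E|\IM s_n|\le2$. The Poincar\'e inequality now gives $\E|s_n-s|^2\le Cn^{-2}y^{-3}$. Since $\E|\zeta_j|^2\le Cy^{-2}$ and $n\eps^{7/2}\ge1$,
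\[
|\E[s_n\zeta_j]-s\,\E\zeta_j|\le Cn^{-1}y^{-5/2}\le C\eps .
\]
As $|\phi_js|\le\frac12$, equation \eqref{eq:ibp} yields $\E\zeta_j=s/(1-\phi_js)+O(\eps|\phi_j|)$. By \eqref{eq:reg},
\begin{equation}\label{eq:sce}
zs-1=\mu_1s+s^2+\mu_3s^3+O(\eps)=s^2+\mu_3s(s^2-1)+O(\eps),\qquad|\mu_3|\le C\sqrt\eps .
\end{equation}

We check that $|s|<2$ for all $y\in[\eps,1]$. This is clear for $y=1$. If $|s|=2$ for some $y$, then \eqref{eq:sce} gives
\[
2+iy=s+1/s+O(\sqrt\eps)=\tfrac54\RE s+\tfrac34i\IM s+O(\sqrt\eps).
\]
The real part forces $\RE s=\frac85+O(\sqrt\eps)$, and hence $\IM s\le-1$. For small $\eps_0$ this contradicts the imaginary part. By continuity, \eqref{eq:sce} holds at $y=\eps$.

There it implies $|s-1|^2\le C\eps+C\sqrt\eps\,|s-1|$, so $|\IM s|\le C\sqrt\eps$. Each eigenvalue in $[2-\eps,2+\eps]$ contributes at least $1/(2\eps n)$ to $|\IM s_n|$. The lemma follows. \qed

\end{document}
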